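# A short proof of Lifshitz's removal lemma for expanded hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifshitz proved that a family of $k$-subsets of $[n]$ with few copies of an expanded hypergraph is essentially contained in a junta free of the corresponding resolutions. His theorem allows $k$ to be linear in $n$, and its proof uses the invariance principle, Borell's Gaussian theorem and two regularity lemmas. We give a short, elementary and self-contained proof. The main observation is that the logarithm of the density of a family inside a set satisfies a Russo-type inequality, to which Friedgut's junta argument applies. The proof also allows intersections of size linear in $k$, and it yields Lifshitz's robust sharp threshold theorem.

## 1. Introduction

For $\mathcal F\subseteq\binom Xk$ let $\mu(\mathcal F)=|\mathcal F|/\binom{|X|}k$. The family $\mathcal F$ is *$\epsilon$-essentially contained* in $\mathcal J$ if $\mu(\mathcal F\setminus\mathcal J)\le\epsilon$. A *$j$-junta* is a family $\{A\in\binom{[n]}k:A\cap J\in\mathcal G\}$, where $|J|\le j$ and $\mathcal G\subseteq2^J$.

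A $k$-uniform hypergraph $\mathcal H$ is *$(h,d)$-expanded* if it has at most $h$ edges, any two of which share at most $d$ vertices. Its *center* is the set of vertices lying in at least two edges. To *resolve* a vertex is to replace it, in each edge containing it, by a new vertex belonging only to that edge. A *resolution* of $\mathcal H$ is obtained by resolving a set of vertices, possibly empty. A family is *$(\mathcal H,s)$-free* if it contains no copy of a resolution of $\mathcal H$ whose center has size at most $s$.

Let $\tau(\mathcal H,\mathcal F)$ be the probability that a uniformly random copy of $\mathcal H$ in $\binom{[n]}k$ lies in $\mathcal F$. The following is the main theorem of [11].

**Theorem A** (Lifshitz [11, Theorem 5]). *For all $h,d,s\in\mathbb N$ and $\epsilon>0$ there are $\delta>0$ and $j\in\mathbb N$ with the following property. Let $1/\delta\le k\le(1/h-\epsilon)n$, let $\mathcal H$ be $k$-uniform and $(h,d)$-expanded, and let $\mathcal F\subseteq\binom{[n]}k$ satisfy $\tau(\mathcal H,\mathcal F)\le\delta n^{-s}$. Then $\mathcal F$ is $\epsilon$-essentially contained in an $(\mathcal H,s)$-free $j$-junta.*

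### Previous work

Junta approximation of intersecting families began with Dinur and Friedgut [2]. For families with no copies of $\mathcal H$, Keller and Lifshitz [10] treated the range $C<k<n/C$, and Ellis, Keller and Lifshitz [6] treated hypergraphs with two edges for $k$ linear in $n$. Friedgut and Regev [9] proved the removal lemma for two disjoint edges and linear $k$. Their proof relies, through [3], on the invariance principle of Mossel, O'Donnell and Oleszkiewicz [12].

The only earlier proof of Theorem A that I know is Lifshitz's. It derives a version of Majority is Stablest from the invariance principle and Borell's theorem, and combines it with a regularity lemma for noisy influences to obtain a robust sharp threshold theorem. It then transfers that theorem to $k$-sets, treating small and large $k/n$ separately. Finally it applies a second regularity lemma [6] and the fairness proposition of [10].

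### What is new

We prove Theorem A without assuming any of these results. The proof uses no Gaussian space, has a single energy increment, and treats all values of $k/n$ together. The deepest tool is Bonami's fourth moment inequality, whose short proof is included. We obtain the following stronger statement.

**Theorem 1.** *For all $h\ge1$ and $\epsilon>0$ there are $\delta>0$ and $j\in\mathbb N$ with the following property. If $1/\delta\le k\le(1/h-\epsilon)n$, then every $\mathcal F\subseteq\binom{[n]}k$ is $\epsilon$-essentially contained in a $j$-junta $\mathcal J$ such that*
$$\tau(\mathcal H,\mathcal F)\le\delta n^{-s}\quad\Longrightarrow\quad\mathcal J\text{ is }(\mathcal H,s)\text{-free}$$
*for every $s\ge0$ and every $k$-uniform $\mathcal H$ with at most $h$ edges and center of size at most $\delta k$.*

Thus one junta serves all $\mathcal H$ and $s$, and the center may grow linearly with $k$. An $(h,d)$-expanded hypergraph has center of size at most $dh^2$, so Theorem A follows on replacing $\delta$ by $\delta/(1+dh^2)$. As in [6, 9], the bounds are of tower type.

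### The idea

For families with no copies of $\mathcal H$ there is a classical method [2, 4]. One passes to the up-closure, uses Russo's formula to find a bias at which the total influence is bounded, and applies Friedgut's junta theorem [8]. This fails for counting, because the up-closure forgets how many members of $\mathcal F$ a set contains.

Following [9, 11], we keep this information in the *local density*
$$f_{\mathcal F}(Y)=\frac{|\mathcal F\cap\binom Yk|}{\binom{|Y|}k}\quad\text{if }|Y|\ge k,\qquad f_{\mathcal F}(Y)=0\quad\text{if }|Y|<k.$$
This function need not be monotone. The new step, Proposition 4, is that the classical method nevertheless works for its truncated logarithm.

The other steps adapt known ideas, which are credited where they occur. Differentiating the mean of a logarithm under noise is familiar from reverse hypercontractivity [13]. Eldan, Wigderson and Wu [5] removed the invariance principle from the related "It Ain't Over Till It's Over" theorem by a different method, based on controlled martingales.

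## 2. Friedgut's argument

Let $X$ be a finite set. Under $\mathbb E_p$, the random set $Y\subseteq X$ contains each element independently with probability $p$. For $g:2^X\to\mathbb R$ put
$$D_ig(Y)=g(Y\setminus\{i\})-g(Y\cup\{i\}).$$
Note that $D_ig(Y)$ does not depend on whether $i\in Y$. The mean of $g$ is multilinear in the inclusion probabilities, so the chain rule gives Russo's formula
$$\frac{d}{dp}\mathbb E_pg=-\sum_i\mathbb E_pD_ig.\tag{1}$$

For the rest of this section fix $0<\lambda\le p\le1-\lambda$, and take all expectations and norms with bias $p$. Put $\beta=8/\lambda\ge16$, $\sigma=\sqrt{p(1-p)}\le1/2$ and $\chi_i=(1_{i\in Y}-p)/\sigma$. The products $\chi_S=\prod_{i\in S}\chi_i$ form an orthonormal basis. If $g=\sum_S\hat g(S)\chi_S$, then
$$\sigma D_ig=-\sum_{S\ni i}\hat g(S)\chi_{S\setminus\{i\}}.\tag{2}$$

The first lemma is standard [1, 14].

**Lemma 2** (Bonami). *If $u$ has degree at most $L$, then $\mathbb Eu^4\le\beta^L(\mathbb Eu^2)^2$.*

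*Proof.* We induct on the number of variables, the claim being trivial for constants. Write $u=v+\chi_iw$, where $v,w$ do not depend on coordinate $i$, $\deg v\le L$ and $\deg w\le L-1$. Since $\chi_i^2\le1/\lambda$, we have $|\mathbb E\chi_i^3|\le\lambda^{-1/2}$ and $\mathbb E\chi_i^4\le1/\lambda$. Expanding $u^4$ and using $4\lambda^{-1/2}|vw^3|\le2v^2w^2+2w^4/\lambda$ gives
$$\mathbb Eu^4\le\mathbb Ev^4+8\,\mathbb Ev^2w^2+(3/\lambda)\,\mathbb Ew^4.$$
By Cauchy–Schwarz and induction, this is at most $\beta^L(\mathbb Ev^2+\mathbb Ew^2)^2=\beta^L(\mathbb Eu^2)^2$. ∎

For an integer $m\ge1$ define the following variant of total influence:
$$W_{p,m}(g)=\sum_i\mathbb E_p\min\{|D_ig|,\ m(D_ig)^2\}.$$
The next lemma follows Friedgut's proof [8], with the small derivatives set aside. See [7] for a real-valued version with $L^1$ influences.

**Lemma 3.** *Let $g:2^X\to[0,1]$ satisfy $W_{p,m}(g)\le K$. Then there is $I\subseteq X$ with $|I|\le Km^2\beta^m$ such that $u=\mathbb E_p[g\mid Y\cap I]$ satisfies $\|g-u\|_2^2\le K/m$.*

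*Proof.* Write $D_ig=a_i+b_i$, where $a_i=D_ig\cdot1_{\{|D_ig|>1/m\}}$. The hypothesis says that
$$\sum_i\big(\|a_i\|_1+m\|b_i\|_2^2\big)\le K.$$
Since $|a_i|\le1$ and $a_ib_i=0$, it follows that $\sum_i\|D_ig\|_2^2\le K$. The set $I=\{i:\|a_i\|_1>m^{-2}\beta^{-m}\}$ has the required size.

Let $\Pi$ be the orthogonal projection onto functions of degree at most $m$. By Hölder's inequality and Lemma 2,
$$\|\Pi a_i\|_2^2=\langle\Pi a_i,a_i\rangle\le\|\Pi a_i\|_4\|a_i\|_{4/3}\le\beta^{m/4}\|\Pi a_i\|_2\|a_i\|_1^{3/4}.$$
For $i\notin I$ this gives $\|\Pi a_i\|_2^2\le\beta^{m/2}\|a_i\|_1^{3/2}\le\|a_i\|_1/m$.

Now $\|g-u\|_2^2=\sum_{S\not\subseteq I}\hat g(S)^2$. Splitting this sum according to whether $|S|>m$ and using (2), we bound it by
$$\frac{\sigma^2}m\sum_i\|D_ig\|_2^2+\sigma^2\sum_{i\notin I}\|\Pi D_ig\|_2^2\le\frac K{4m}+\frac12\sum_{i\notin I}\Big(\frac{\|a_i\|_1}m+\|b_i\|_2^2\Big)\le\frac Km.\qquad∎$$

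## 3. The logarithm of the local density

Given an integer $m\ge2$ and a function $f$ with values in $[0,1]$, put $\gamma=e^{-m}$ and define $g$ by
$$e^{-mg}=\gamma+(1-\gamma)f.\tag{3}$$
Then
$$0\le g\le1,\qquad fg\le ge^{-mg}\le\frac1m,\qquad g\ge\frac12\ \text{ wherever }f<\gamma.\tag{4}$$
We also use the inequality
$$e^{-x}-1+x\ge\tfrac13\min\{|x|,x^2\}\qquad(x\in\mathbb R).\tag{5}$$
For $x\le1$ the left side is at least $x^2/2-x^3/6\ge x^2/3$, by Taylor's theorem. For $x\ge1$ it is at least $x/e$, by convexity.

The key proposition says that a dense family either is dense inside almost every somewhat larger set, or correlates with a junta.

**Proposition 4.** *For every $\eta\in(0,1)$ there are $\gamma\in(0,1)$ and $r,N_0\in\mathbb N$ with the following property. Let $|X|=N\ge N_0$, let $k+\eta N\le\ell\le N$, and let $\mathcal F\subseteq\binom Xk$ have $\mu(\mathcal F)\ge\eta$. Suppose that $f_{\mathcal F}(Y)<\gamma$ for more than an $\eta$-fraction of the $\ell$-sets $Y\subseteq X$. Then there is $I\subseteq X$ with $|I|\le r$ such that, for uniformly random $A\in\binom Xk$,*
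$$\operatorname{Var}\big(\Pr[A\in\mathcal F\mid A\cap I]\big)\ge\eta^4/64.$$

*Proof.* Put $K=9/\eta$ and choose $m\ge2$ with $1/m+\sqrt{K/m}\le\eta^2/16$. Let $\gamma=e^{-m}$ and $f=f_{\mathcal F}$, and define $g$ by (3).

**A Russo-type inequality.** Every $Y\subseteq X$ satisfies
$$\sum_{i\in Y}f(Y\setminus\{i\})\le|Y|f(Y).$$
Indeed, double counting gives equality when $|Y|>k$, and otherwise the left side is zero. By (3) the same inequality holds for $e^{-mg}$. Dividing it by $e^{-mg(Y)}$ gives $\sum_{i\in Y}(e^{-mD_ig(Y)}-1)\le0$. Applying (5) with $x=mD_ig(Y)$, we obtain
$$\sum_{i\in Y}\min\{|D_ig(Y)|,\ m(D_ig(Y))^2\}\le3\sum_{i\in Y}D_ig(Y).\tag{6}$$
Take $p$-biased expectations in (6). Since $D_ig$ is independent of the event $i\in Y$, we may cancel a factor $p$ and use (1) to get
$$W_{p,m}(g)\le-3\,\frac d{dp}\mathbb E_pg.$$

**The junta.** Since $0\le g\le1$, the mean value theorem gives
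$$p\in[k/N+\eta/3,\ k/N+2\eta/3]\subseteq[\eta/3,\ 1-\eta/3]$$
with $W_{p,m}(g)\le K$. Fix this $p$ and let $Y$ be $p$-biased. Lemma 3, with $\lambda=\eta/3$, gives a set $I$ of size at most $r=r(\eta)$ such that $u=\mathbb E_p[g\mid Y\cap I]$ satisfies $\|g-u\|_2\le\sqrt{K/m}$. If $N_0$ is large, Chebyshev's inequality gives
$$\Pr\big[|Y|\notin[k,\ell]\big]\le\eta^2/16.$$

The right side of (6) is nonnegative. Averaging it over the sets of a given size shows that the mean of $g$ over sets of size $b$ is nonincreasing in $b$. At $b=\ell$ this mean is at least $\eta/2$, by (4) and the hypothesis. Hence
$$\mathbb Eu=\mathbb E_pg\ge\Pr[|Y|\le\ell]\cdot\eta/2\ge\eta/4.$$

**The correlation.** Let $A$ be a uniformly random $k$-subset of $Y$ if $|Y|\ge k$, and of $X$ otherwise. The law of $(A,Y)$ is invariant under permutations of $X$. So $A$ is uniform, and given $A\cap I$ and $Y\cap I$, the set $A\setminus I$ is uniform among the subsets of $X\setminus I$ of its size. Put $w=\Pr[A\in\mathcal F\mid A\cap I]$. Since $u$ depends only on $Y\cap I$,
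$$\mathbb E[wu]=\mathbb E[1_{\mathcal F}(A)u(Y)]\le\mathbb E_p[fg]+\Pr[|Y|<k]+\|g-u\|_2\le\eta^2/8,$$
where the last step uses (4) and the choice of $m$. On the other hand, $\mathbb Ew\cdot\mathbb Eu\ge\eta^2/4$. Thus $\operatorname{Cov}(w,u)\le-\eta^2/8$. As $\operatorname{Var}u\le1$, Cauchy–Schwarz gives $\operatorname{Var}w\ge\eta^4/64$. ∎

## 4. Proof of Theorem 1

To handle the center we need one sampling estimate. It is a simple relative of the fairness proposition of [10].

**Lemma 5.** *Let $\mathcal F\subseteq\binom Yk$ and $0\le c<k\le|Y|$. For a uniformly random $c$-set $C\subseteq Y$, let $\alpha(C)$ be the density of $\mathcal F$ among the $k$-sets containing $C$. Then $\alpha(C)$ has mean $\mu(\mathcal F)$ and variance at most $c/(k-c)$.*

*Proof.* The formula for the mean is clear. Put $\xi(v)=\alpha(\{v\})-\mu(\mathcal F)$. Let $v_1,\dots,v_k$ be a random ordering of a uniformly random $k$-set $A$, and let $\theta=\mathbb E\xi(v_1)^2$. Since $\sum_v\xi(v)=0$, we have $\mathbb E\xi(v_a)\xi(v_b)\le0$ for $a\ne b$. By symmetry and Cauchy–Schwarz,
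$$\theta=\mathbb E[1_{\mathcal F}(A)\xi(v_1)]=\mathbb E\Big[1_{\mathcal F}(A)\cdot\frac1k\sum_{a=1}^k\xi(v_a)\Big]\le\sqrt{\theta/k}.$$
So $\theta\le1/k$.

Now expose the elements of $C$ one at a time. The successive densities form a martingale. After $a$ elements have been exposed, apply the bound just proved to their link, which is $(k-a)$-uniform. It shows that the next increment has variance at most $1/(k-a)$. Summing over $0\le a<c$ proves the lemma. ∎

**Constants.** We may assume $\epsilon<1/h$, since otherwise no $k$ is allowed. Put $\eta=\epsilon/4$, so that $2h\eta<1/2$, and take $\gamma,r,N_0$ from Proposition 4. Let $j$ be obtained from $0$ by $\lceil64/\eta^5\rceil$ iterations of $x\mapsto x+r2^x$. Put $\rho=\eta2^{-j}$ and $t=\lceil\eta n\rceil$.

We have $n\ge k\ge1/\delta$ and $n-hk\ge4h\eta n$. So for sufficiently small $\delta=\delta(h,\epsilon)$,
$$n-j\ge N_0,\qquad k-j-\delta k\ge k/2,\qquad n-hk-j\ge ht,\tag{7}$$
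$$8\delta/\gamma^2\le\eta,\qquad\delta<\tfrac12(\gamma/2)^h(\rho/2)^j.\tag{8}$$

### Step 1: choosing the junta

This is the usual energy increment; compare [6, 9]. Let $A$ be uniform in $\binom{[n]}k$. For $B\subseteq J\subseteq[n]$ with $|J|\le j$, define the *weight* of $B$ to be $\Pr[A\cap J=B]$, and put
$$\mathcal F_B=\{F\setminus J:F\in\mathcal F,\ F\cap J=B\}\subseteq\binom{[n]\setminus J}{k-|B|}.$$
Call $B$ *good* if $f_{\mathcal F_B}(Y)\ge\gamma$ for at least a $(1-\eta)$-fraction of the sets $Y\subseteq[n]\setminus J$ of size $k-|B|+t$. Call $B$ *bad* if it is not good and $\mu(\mathcal F_B)\ge\eta$. By (7), Proposition 4 applies to $\mathcal F_B$ for every bad $B$. Let $I_B$ be the set it provides.

Start with $J=\varnothing$. While the bad sets have total weight greater than $\eta$, add all the sets $I_B$ to $J$. Each round adds at most $r2^{|J|}$ elements. By the law of total variance, it increases the energy
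$$\mathbb E\big[\Pr[A\in\mathcal F\mid A\cap J]^2\big]\in[0,1]$$
by more than $\eta\cdot\eta^4/64$. So the process stops after fewer than $64/\eta^5$ rounds, with $|J|\le j$.

Let $\mathcal G$ consist of the good sets of weight at least $\rho$, and let $\mathcal J=\{F\in\binom{[n]}k:F\cap J\in\mathcal G\}$. If $F\in\mathcal F\setminus\mathcal J$, then $B=F\cap J$ is bad, or has $\mu(\mathcal F_B)<\eta$, or has weight less than $\rho$. Each case contributes at most $\eta$ to $\mu(\mathcal F\setminus\mathcal J)$. Hence $\mu(\mathcal F\setminus\mathcal J)\le3\eta<\epsilon$.

### Step 2: embedding on $J$

Let $\mathcal H$ have edges $H_1,\dots,H_h$ and center $C$, with $|C|\le\delta k$. If there are fewer edges, decrease $h$; this preserves (7), (8) and $2h\eta<1/2$. Suppose that $R_1,\dots,R_h\in\mathcal J$ form a copy of a resolution of $\mathcal H$ with center of size at most $s$, where $R_i$ corresponds to $H_i$. Put $B_i=R_i\cap J\in\mathcal G$. We must show that $\tau(\mathcal H,\mathcal F)>\delta n^{-s}$.

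Add isolated vertices to $\bigcup_iH_i$ to obtain a vertex set $V$ of size $n$. A uniformly random bijection $\pi:V\to[n]$ gives a uniformly random copy of $\mathcal H$. The *type* of $v\in V$ is $\{i:v\in H_i\}$. Let $\Omega$ be the event that, for each $x\in J$, the vertex $\pi^{-1}(x)$ has type $T_x=\{i:x\in B_i\}$. Equivalently, $\pi(H_i)\cap J=B_i$ for all $i$.

Expose the vertices $\pi^{-1}(x)$, $x\in J$, one at a time. Assuming that all earlier ones had the correct type, we count the unused vertices of type $T_x$.

- If $T_x=\varnothing$, there are at least $n-hk-j\ge t\ge\rho n$.
- If $T_x=\{i\}$, there are at least $k-\delta k-j\ge k/2$. This is at least $\rho n/2$, because $x\in B_i$ gives $k/n=\Pr[x\in A]\ge\Pr[A\cap J=B_i]\ge\rho$.
- If $|T_x|\ge2$, there is at least one, because resolving vertices cannot increase the number of vertices of such a type. Here $x$ lies in the center of $\{R_1,\dots,R_h\}$, so this case occurs at most $s$ times.

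Consequently
$$\Pr[\Omega]\ge(\rho/2)^jn^{-s}.\tag{9}$$

### Step 3: embedding the rest

As in [11], we enlarge the edges so that they can be sampled independently. Condition on any values of $\pi^{-1}$ on $J$ for which $\Omega$ holds. Then $\pi$ restricts to a uniformly random bijection from $V'=V\setminus\pi^{-1}(J)$ to $[n]\setminus J$. By (7), we can fix disjoint $t$-sets $Z_1,\dots,Z_h\subseteq V'$ of isolated vertices. Define nested random sets
$$C_i=\pi(H_i\cap C\cap V'),\qquad A_i=\pi(H_i\cap V'),\qquad Y_i=A_i\cup\pi(Z_i).$$
Then $\pi(H_i)\in\mathcal F$ exactly when $A_i\in\mathcal F_{B_i}$. Let $\alpha_i$ be the density of $\mathcal F_{B_i}$ among the $(k-|B_i|)$-sets that contain $C_i$ and are contained in $Y_i$.

The sets $((H_i\cap V')\setminus C)\cup Z_i$ are disjoint from each other and from $C$. Precomposing $\pi$ with independent uniform permutations of these sets preserves its law and fixes every $C_i$ and $Y_i$. So, given all the pairs $(C_i,Y_i)$, the sets $A_i$ are independent, and each is uniform among the sets of its size between $C_i$ and $Y_i$. Therefore
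$$\Pr[A_i\in\mathcal F_{B_i}\text{ for all }i]=\mathbb E\prod_{i=1}^h\alpha_i.\tag{10}$$

Each $Y_i$ is a uniform subset of $[n]\setminus J$ of size $k-|B_i|+t$. Since $B_i$ is good, $f_{\mathcal F_{B_i}}(Y_i)\ge\gamma$ with probability at least $1-\eta$. Given such a $Y_i$, the set $C_i$ is a uniform subset of $Y_i$ of a fixed size at most $\delta k$. By Lemma 5 and (7), $\alpha_i$ then has mean at least $\gamma$ and variance at most $2\delta$. Chebyshev's inequality and (8) give
$$\Pr[\alpha_i<\gamma/2]\le\eta+8\delta/\gamma^2\le2\eta.$$
Since $2h\eta<1/2$, a union bound shows that (10) is at least $\frac12(\gamma/2)^h$. Together with (9) and (8), this yields
$$\tau(\mathcal H,\mathcal F)\ge\tfrac12(\gamma/2)^h(\rho/2)^jn^{-s}>\delta n^{-s}.$$
This proves Theorem 1, and hence Theorem A. ∎

## 5. The robust sharp threshold theorem

The proof above does not need Lifshitz's robust version of the Friedgut–Kalai theorem, but the same calculation proves it.

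For $q\le z$, write $(A,Y)\sim\mathcal D(q,z)$ if $Y\subseteq[n]$ is $z$-biased and $A$ retains each element of $Y$ independently with probability $q/z$. Then $A$ is $q$-biased.

**Theorem B** (Lifshitz [11, Theorem 9]). *For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $q,p\in(\epsilon,1-\epsilon)$ with $p>q+\epsilon$, and let $\varphi,\psi:2^{[n]}\to[0,1]$ satisfy*
$$\mathbb E_{\mathcal D(q,p)}[\varphi(A)(1-\psi(Y))]<\delta.$$
*Suppose that fixing the values of at most $\lceil1/\delta\rceil$ coordinates always changes $\mathbb E_q\varphi$ by less than $\delta$. Then $\mathbb E_q\varphi<\epsilon$ or $\mathbb E_p\psi>1-\epsilon$.*

*Proof.* Put $K=3/\epsilon$ and choose $m\ge2$ with $1/m+\sqrt{K/m}\le\epsilon^2/8$. Let $\gamma=e^{-m}$, $r=Km^2(8/\epsilon)^m$ and $\delta=\min\{1/r,\gamma\epsilon/2\}$. Assume $\mathbb E_q\varphi\ge\epsilon$.

For $z\in[q,p]$ let $f_z(Y)=\mathbb E_{\mathcal D(q,z)}[\varphi(A)\mid Y]$, and define $g_z$ from $f_z$ by (3). The value $f_z(Y)$ is the multilinear extension of $\varphi$ evaluated at $(q/z)1_Y$. So the chain rule gives $z\,\partial_zf_z(Y)=\sum_{i\in Y}D_if_z(Y)$, or equivalently
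$$-mz\,\partial_zg_z(Y)=\sum_{i\in Y}\big(e^{-mD_ig_z(Y)}-1\big).$$
Combining this with (1) and (5), we get
$$-\frac d{dz}\mathbb E_zg_z=\sum_i\mathbb E_z\Big[D_ig_z+\frac{e^{-mD_ig_z}-1}m\Big]\ge\frac13W_{z,m}(g_z).$$
Thus $\mathbb E_zg_z$ is nonincreasing, and some $z\in[q,p]$ has $W_{z,m}(g_z)\le K$.

Apply Lemma 3 to this $g_z$, with $\lambda=\epsilon$, to obtain $I$ and $u\ge0$. Since $|I|\le r\le1/\delta$, the hypothesis on $\varphi$ gives $\mathbb E_z[f_z\mid Y\cap I]\ge\epsilon-\delta\ge\epsilon/2$. Hence, by (4),
$$\frac\epsilon2\,\mathbb E_zu\le\mathbb E_z[f_zu]\le\frac1m+\sqrt{K/m}\le\frac{\epsilon^2}8.$$
It follows that $\mathbb E_pg_p\le\mathbb E_zg_z=\mathbb E_zu\le\epsilon/4$. By (4) again, $\Pr_p[f_p<\gamma]\le\epsilon/2$. Finally,
$$\mathbb E_p[1-\psi]\le\Pr\nolimits_p[f_p<\gamma]+\gamma^{-1}\mathbb E_p[f_p(1-\psi)]<\epsilon/2+\delta/\gamma\le\epsilon.\qquad∎$$
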